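\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ko}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\de}{\mathfrak d}
\newcommand{\M}{\mathtt M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
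\newcommand{\sN}{\mathsf N}
\newcommand{\sV}{\mathsf V}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Dim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[AR quivers of type ADE and Loewy series]
{Auslander--Reiten quivers of type ADE and Loewy series of tensor products of two fundamental modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Dynkin quiver of type $A$, Oh proved that the tensor product of the fundamental modules attached to two positive roots has length two whenever the sum of the roots is a root. In other types the normalized $R$-matrix can have a multiple pole, and the product is then longer. In this paper, we prove that the tensor product of any two fundamental modules over any quantum affine algebra is rigid, and that its Loewy length is the order of the pole plus one. For Dynkin quivers of type $ADE$, we describe all Loewy layers and count the pairs with a given sum and a given Loewy length.
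\end{abstract}

\maketitle

\section*{Introduction}

Let $Q$ be a Dynkin quiver of type $A$, $D$ or $E$ with set of positive roots $\Phi^+$. The indecomposable representations $\M(\beta)$, $\beta\in\Phi^+$, are the vertices of the Auslander--Reiten quiver (AR-quiver) $\Gamma_Q$, whose paths define a convex partial order $\prec_Q$ on $\Phi^+$.

The same roots label the cuspidal modules $S_Q(\beta)$ over the quiver Hecke algebra $R$ (\cite{BKM,Kato,Mc}), and the fundamental modules $V_Q(\beta)$ in the Hernandez--Leclerc category $\mathscr C_Q$ over a quantum affine algebra (\cite{HL}). The generalized quantum affine Schur--Weyl duality functor of Kang, Kashiwara and Kim \cite{KKK} takes the first family to the second. Fujita in the untwisted $ADE$ types, and Naoi in general, showed that it is an equivalence (see \cite{Naoi}).

In \cite[\S 3]{OhA}, Oh proved for $Q$ of type $A$ that all pairs $\alpha\prec_Q\beta$ with $\gamma=\alpha+\beta\in\Phi^+$ are minimal. He deduced \emph{Dorey's rule}
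\[
S_Q(\beta)\circ S_Q(\alpha)\twoheadrightarrow S_Q(\gamma),\qquad
V_Q(\beta)\otimes V_Q(\alpha)\twoheadrightarrow V_Q(\gamma),
\]
and showed that both products have composition length $2$. In \cite{OhD,OhE} he treated minimal pairs in types $D$ and $E$, and found the head and the socle of the product for arbitrary $\alpha,\beta$. Fujita \cite{Fuj} proved that the pole order of the normalized $R$-matrix is
\[
d=\dim\Ext^1(\M(\alpha),\M(\beta)),
\]
which can be as large as $6$. Kashiwara and Oh \cite{KO} showed, as part of a result for all finite types, that the composition length is $1$, $2$ or more than $2$ according as $d=0$, $d=1$ or $d\ge2$.

For $d\ge2$, these results do not say how the factors between the head and the socle are linked. Their graded multiplicities are known to be given by intersection cohomology (\cite{Lus90,VV,Kato}). The grading yields a filtration with semisimple layers, as do the monoidal Jantzen filtrations of Fujita and Hernandez \cite{FH}. But such a filtration bounds the Loewy length only from above, and the bound is not attained for general standard modules (Remark \ref{rem:sharp}).

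In this paper, we determine the radical series and the socle series. A module is called \emph{rigid} if these two series coincide. Our main result (Theorem \ref{thm:affine}) is the following.

\medskip
\noindent\textbf{Main Theorem.} \emph{Let $V$ and $W$ be fundamental modules over a quantum affine algebra of arbitrary type, and let $\de(V,W)$ be the pole order of the normalized $R$-matrix between them. Then $V\otimes W$ is rigid of Loewy length $\de(V,W)+1$.}
\medskip

For a Dynkin quiver we prove a more precise statement (Theorem \ref{thm:main}). The module $P=S_Q(\beta)\circ S_Q(\alpha)$ is rigid of Loewy length $d+1$, and
\[
[\rad^jP/\rad^{j+1}P:L(Y)]=\dim H^{j-r}(\IC_Y)_{x}.
\]
Here $L(Y)$ and $\IC_Y$ are the simple module and the intersection complex attached to a representation $Y$, $x$ is the point $\M(\alpha)\oplus\M(\beta)$, and $r$ is the dimension of the representation space. Moreover, for $\gamma=\sum n_i\alpha_i\in\Phi^+$ and $k\ge1$, the number of pairs with sum $\gamma$ whose product has Loewy length $k+1$ is
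\[
\#\{i\mid n_i\ge k\}-\delta_{k,1}
\]
(Theorem \ref{thm:count}). In type $A$ only $k=1$ occurs, and we recover Oh's length two theorem together with Dorey's rule.

The proof uses several known ideas. The use of weights to study Loewy series goes back to \cite{BB,BGS}; see \cite{KN} for a rigidity theorem over current algebras. The space $\Ext^1(\M(\alpha),\M(\beta))$ appears in \cite{Fuj} as a graded quiver variety. Moving one end of an extension to a projective module is standard in the study of degenerations (\cite{Bo94,BFW}), and the triples of flags that we meet belong to the list in \cite{MWZ}. The key new step is Theorem \ref{thm:middle}, which describes the stratification of the extension space by middle terms.

The paper is organized as follows. Section \ref{sec:ext} studies middle terms, and Section \ref{sec:back} collects the results that we quote on quiver Hecke algebras and duality functors. Section \ref{sec:loewy} determines the Loewy series for Dynkin quivers, and Section \ref{sec:count} counts pairs. Section \ref{sec:all} treats non-adapted reduced expressions and proves the Main Theorem.

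\section{Characterization of extensions in AR-quivers of type $ADE$}\label{sec:ext}

In this section, we describe the extensions between two indecomposable representations by means of a vector space with three flags.

\subsection{AR-quivers and degenerations}
Representations are taken over $\C$. We write $\alpha\preceq_Q\beta$ if $\Gamma_Q$ contains a path from $\beta$ to $\alpha$. Let $\langle\ ,\ \rangle$ be the Euler form and $(\ ,\ )$ its symmetrization. For indecomposables $M,N$, at most one of $\Hom(M,N)$ and $\Ext^1(M,N)$ is non-zero. Also $\Ext^1(\M(\alpha),\M(\beta))\ne0$ implies $\alpha\prec_Q\beta$. Hence at most one term is non-zero in
\[
\de_Q(\alpha,\beta):=\dim\Ext^1(\M(\alpha),\M(\beta))+\dim\Ext^1(\M(\beta),\M(\alpha)).
\]

For a dimension vector $\nu$, let $\mathbb E_\nu$ be the representation space, on which $G=\prod_iGL(\nu_i)$ acts. The orbit $O_Y$ of $Y$ has codimension $\dim\Ext^1(Y,Y)$. We call $Y$ \emph{generic} if $O_Y$ is open; indecomposables are generic. If $O_Y\subset\overline{O_{Y'}}$, then $Y$ is a \emph{degeneration} of $Y'$. It is \emph{minimal} if the two orbits are distinct and no orbit lies strictly between them.

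\begin{theorem}\label{thm:deg}
Let $Y,Y'$ have the same dimension vector.
\begin{enumerate}
\item[(a)] \textup{(\cite{Rie,Bo96})} $Y$ is a degeneration of $Y'$ if and only if $\dim\Hom(T,Y')\le\dim\Hom(T,Y)$ for all $T$.
\item[(b)] \textup{(\cite{Bo94})} If $Y$ is a minimal degeneration of $Y'$ and has no repeated indecomposable summand, then $\dim O_{Y'}=\dim O_Y+1$.
\item[(c)] \textup{(\cite{Zw})} The variety $\overline{O_Y}$ is unibranch.
\end{enumerate}
\end{theorem}

Part (b) is the case $p=q=1$ of Bongartz's description of minimal degenerations. Each of them splits an extension between two indecomposables, and has codimension $p+q-1$, where $p,q$ are the multiplicities of these indecomposables in $Y$.

\subsection{Triples of flags}
Let $o$ be the trivalent vertex of the Dynkin diagram, or an end vertex in type $A$. Denote the three arms at $o$, possibly empty, by $\sC,\sB,\sA$ in order of increasing length. Let $\Omega$ be the orientation in which all arrows point towards $o$.

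Let $f_1\to\cdots\to f_l\to f_{l+1}=o$ be an arm $\sF$ together with $o$. The \emph{$\sF$-jump at position $k$} of a representation $X$ of $\Omega$ is
\[
\dim X_{f_k}-\dim X_{f_{k-1}}\qquad(1\le k\le l+1,\ X_{f_0}=0).
\]
It is linear in $\Dim X$. We call $X$ \emph{thin} if $\dim X_j\le1$ for all $j$.

\begin{lemma}\label{lem:flags}
Let $X$ be an indecomposable representation of $\Omega$ with $\sV:=X_o\ne0$. Then all its maps are injective, so that $X$ is a triple of flags in $\sV$. These flags are in general position, and one of the following holds:
\begin{enumerate}
\item[(i)] $\dim\sV\le5$, and all $\sA$-jumps are $0$ or $1$;
\item[(ii)] the type is $E_8$, $\dim\sV=6$, the $\sC$-jumps are $(3,3)$, the $\sB$-jumps are $(2,2,2)$, and the $\sA$-jumps are a permutation of $(2,1,1,1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose the restriction of $X$ to $\sF\cup\{o\}$ into interval modules. A summand vanishing at $o$ would split off from $X$, so the maps are injective. The flags are in general position because $X$ is generic.

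Put $e=\dim\sV$. By the tables of roots, $e\le6$, with equality only in type $E_8$. The equation $\langle\Dim X,\Dim X\rangle=1$ says that the squares of all jumps add up to $e^2+2$. There are at most two $\sC$-jumps and three $\sB$-jumps. For $e=1,\dots,6$ they contribute at least $2,4,8,14,22,30$, so the $\sA$-jumps contribute at most $1,2,3,4,5,8$. The $\sA$-jumps add up to $e$, and there are five of them in type $E_8$. The assertion follows.
\end{proof}

\subsection{Middle terms}
Let $M,N$ be indecomposable representations of $Q$ with
\[
E:=\Ext^1(M,N),\qquad d:=\dim E\ge1.
\]
For $\xi\in E$, let $Y_\xi$ be the middle term of the extension.

\begin{definition}
A subset of $E$ is \emph{saturated} if it is a union of sets of the form $\{\xi\mid Y_\xi\simeq Y\}$. A representation is \emph{independent} if the dimension vectors of its indecomposable summands, listed with multiplicity, are linearly independent.
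\end{definition}

\begin{theorem}\label{thm:middle}
We have $d\le6$, and the following hold.
\begin{enumerate}
\item[(a)] There is a complete flag $0=E^0\subset E^1\subset\cdots\subset E^d=E$ of saturated subspaces.
\item[(b)] If $Y_\xi$ is not independent, then $d=6$ and $Y_\xi$ is a degeneration of a middle term
\[
Y^\natural=U^{\oplus2}\oplus U_1\oplus U_2 .
\]
Here $U,U_1,U_2$ are pairwise Hom-orthogonal indecomposables, and the only non-zero extension groups among them are $\Ext^1(U_1,U)\simeq\Ext^1(U,U_2)\simeq\C$.
\end{enumerate}
In particular, $O_{Y^\natural}$ has codimension $4$, and every middle term whose orbit has codimension at most $3$ is independent.
\end{theorem}

\begin{proof}
\textbf{(Step 1: reduction.)} In the bounded derived category, $E=\Hom(M,N[1])$ and $Y_\xi[1]$ is the cone of $\xi$. The assertions can be transported along derived equivalences. For degenerations, this follows from semicontinuity of $\dim\Hom$ and $\dim\Ext^1$, together with Theorem \ref{thm:deg}(a).

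By \cite{Hap}, there is an equivalence with the derived category of $\Omega$ which sends $M$ to an indecomposable projective $P_i$. As $E\ne0$, it sends $N[1]$ to an indecomposable representation $X$, and $E=X_i$.

If $X_o=0$, then $X$ is an interval module and $d=1$. The kernel and cokernel of a non-zero map $P_i\to X$ are uniserial with disjoint supports, so the theorem holds. Assume from now on that $\sV=X_o\ne0$. Then $E\subset\sV$, and $d\le6$.

We may assume that $i=o$ whenever $\dim\sV=6$. Indeed, write $X=\tau^kI_j$, where $\tau$ is the AR-translation and $I_j$ is injective. Then $\dim\sV=\dim\Hom(\tau^{-k}P_o,I_j)$ is the coefficient of $\alpha_j$ in a positive root. So $\dim\sV=6$ forces $j=o$. In that case we pass to the opposite quiver and replace $(M,N)$ by the dual pair $(N^*,M^*)$. This preserves the assertions and makes $i=o$.

For $0\ne v\in E$, the corresponding map $P_i\to X$ is injective. Write $Y_v$ for its cokernel, which is its cone.

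\textbf{(Step 2: proof of (a).)} The image of $(Y_v)_j$ in $(Y_v)_o=\sV/\C v$ is $(X_j+\C v)/\C v$. Hence, if $F$ is a sum of members of the three flags, the isomorphism class of $Y_v$ determines $\dim(F+\C v)$, and so decides whether $v\in F$. The set $\{0\}$ is also saturated. Therefore the subspaces $F\cap E$ and their intersections are saturated.

If $\dim\sV\le5$, the $\sA$-flag is complete, and we intersect it with $E$. Let $\dim\sV=6$, so that $E=\sV$. Write $\sA_k,\sB_k,\sC_k$ for the members of dimension $k$. Exactly one $\sA_m$ with $1\le m\le5$ is missing. For $m=1,2,3,4$ put $F=\sB_2+\sC_3,\ \sB_4,\ \sC_3,\ \sB_2$, respectively. By general position, $\sA_{m+1}\cap(\sA_{m-1}+F)$ has dimension $m$, and it completes the $\sA$-flag. For $m=5$ we take
\[
\sB_2\cap(\sA_2+\sC_3)\subset\sB_2\subset\sA_1+\sB_2\subset\sA_2+\sB_2\subset\sA_3+\sB_2 .
\]

\textbf{(Step 3: linear relations.)} Applying Lemma \ref{lem:flags} to the summands of $Y_v$, we get
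\[
Y_v\simeq\bar X\oplus T_\sA\oplus T_\sB\oplus T_\sC .
\]
Here $\bar X$ is the induced triple of flags in $\sV/\C v$. The module $T_\sF$, possibly zero, is the interval module on the vertices $j\in\sF$ with $v\in X_j$ and $(P_i)_j=0$.

Let $\lambda$ be the first position at which the $\sA$-flag contains $v$. The $\sA$-jumps of $\bar X$ are those of $X$, lowered by one at $\lambda$. If $T_\sA\ne0$, its non-zero $\sA$-jumps are $1$ at $\lambda$ and $-1$ at one later position. The $\sA$-jumps of $T_\sB$ and $T_\sC$ vanish. Each indecomposable summand $X^{(k)}$ of $\bar X$ falls under Lemma \ref{lem:flags}(i). So it has $\sA$-jump $1$ at exactly $\dim X^{(k)}_o$ positions, which we say it \emph{occupies}.

Suppose that there is a non-trivial relation
\[
\sum_kr_k\,\Dim X^{(k)}+\sum_\sF s_\sF\,\Dim T_\sF=0,
\]
where $s_\sF=0$ if $T_\sF=0$. The $T_\sF$ have disjoint supports, so some $r_k$ is non-zero. We compare $\sA$-jumps.
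\begin{itemize}
\item Suppose that $X$ has jump $1$ at $\lambda$. Then $\lambda$ is unoccupied, so $s_\sA=0$. Any summand which is the only occupant of some position has $r_k=0$. Hence some position has two occupants, they occupy nothing else, and their coefficients are opposite and non-zero.
\item Suppose that $X$ has jump $2$ at $\lambda$. Then each position has exactly one occupant, so $s_\sA\ne0$. The occupants of the two positions where $T_\sA$ jumps have coefficients $-s_\sA$ and $s_\sA$. The occupants of all other positions have coefficient $0$.
\end{itemize}
In both cases $\dim\sV=d=6$, and there are thin summands $U',U''$ of $\bar X$ such that
\[
\Dim U'-\Dim U''=\sum_\sF\epsilon_\sF\,\Dim T_\sF,\qquad\epsilon_\sF\in\{0,\pm1\}.
\]
Let $U$ be the thin indecomposable supported on the union of the supports of $U'$ and $U''$. Both $U'\oplus\bigoplus_{\epsilon_\sF=-1}T_\sF$ and $U''\oplus\bigoplus_{\epsilon_\sF=1}T_\sF$ have dimension vector $\Dim U$, so they are degenerations of $U$. Thus $Y_v$ is a degeneration of $Y^\natural:=U^{\oplus2}\oplus Y^0$ for a generic representation $Y^0$.

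The extensions by $P_o$ of the points of $\mathbb E_{\Dim Y_v}$, written as block matrices, form a vector bundle over this space. Those isomorphic to $X$ form an open subset. Its image is open and contains $O_{Y_v}$, and hence contains $O_{Y^\natural}$. So $Y^\natural\simeq Y_{v'}$ for some $v'$.

\textbf{(Step 4: the module $Y^\natural$.)} On each arm $\sF$, let $\sF^+$ be the member of the flag at the first vertex of $\sF\cup\{o\}$ in the support of $U$. Let $\sF^-$ be the preceding member, or $0$ if there is none. Denote the dimensions by $a^\pm,b^\pm,c^\pm$.

The surjection $X\to Y_{v'}\to U^{\oplus2}$ gives a map $\sV\to\C^2$ which kills each $\sF^-$ and is surjective on each $\sF^+$. By Lemma \ref{lem:flags},
\[
a^+=a^-+2,\quad b^+=b^-+2,\quad c^+=c^-+3,\quad a^-+b^-+c^-\le4.
\]
The preimage of $(U^{\oplus2})_o\subset\sV/\C v'$ in $\sV$ has dimension $3$, and it meets each $\sF^+$ in dimension at least $2$. So any two of the $\sF^+$ intersect non-trivially. By general position,
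\[
a^++b^+\ge7,\qquad a^++c^+\ge7,\qquad b^++c^+\ge7.
\]
Since $c^-\in\{0,3\}$, we obtain $c^-=0$ and $a^-=b^-=2$. Listing the vertices in the order $(o;\sC;\sB;\sA)$, we find
\[
\Dim X=(6;3;2,4;1,2,4,5),\qquad\Dim U=(1;1;0,1;0,0,1,1).
\]
Then $\Dim Y^0$ is the sum of the two roots
\[
\Dim U_1=(1;0;1,1;0,1,1,1),\qquad\Dim U_2=(2;1;1,1;1,1,1,2).
\]
The Euler form takes the value $-1$ on $(U_1,U)$ and $(U,U_2)$, and the value $0$ on the other four ordered pairs of distinct modules. This gives the stated Hom and Ext groups. In particular $U_1\oplus U_2$ is generic, so it is isomorphic to $Y^0$.
\end{proof}

\section{Quiver Hecke algebras and the Schur--Weyl duality functors}\label{sec:back}

In this section, we state the known results used later. The base field $\ko$ is an algebraic closure of $\C(q)$.

\subsection{Cuspidal modules}
Let $R$ be the symmetric quiver Hecke algebra of a Dynkin diagram of type $ADE$. A reduced expression $\widetilde w_0$ of the longest element orders the positive roots as $\beta_1<\cdots<\beta_\sN$, and determines real simple cuspidal modules $S_{\widetilde w_0}(\beta_k)$. We follow the conventions of \cite{OhA}, in which the convolution products in increasing order are the proper standard modules. Their classes form the dual PBW basis, which is unitriangular with respect to the basis of simple modules (\cite{BKM,Kato,Mc}). If $\widetilde w_0$ is adapted to $Q$, we write $S_Q(\beta)$.

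For simple modules $S,S'$, let $\de(S,S')\in\Z_{\ge0}$ be half the sum of the degrees of the two $R$-matrices between $S\circ S'$ and $S'\circ S$.

\begin{theorem}[\cite{KKKO15}, {\cite[\S\S3--4]{KKKO18}}]\label{thm:KKKO}
Let $S,S'$ be simple $R$-modules, one of which is real. Then $S\circ S'$ is dual to $S'\circ S$ up to a grading shift, and it is simple if and only if $\de(S,S')=0$. Its head and socle are simple, of the form $q^uH$ and $q^{u+\de(S,S')}H'$ with $H,H'$ self-dual.
\end{theorem}

\subsection{Geometric realization}
Sheaves have rational coefficients. The stabilizers in $G$ are connected, so the simple equivariant perverse sheaves on $\mathbb E_\nu$ are the intersection complexes $\IC_Y$ of the orbit closures. Put
\[
\cL=\bigoplus_Y\IC_Y,\qquad\cA=\bigoplus_{k\ge0}\cA^k,\qquad\cA^k=\Hom_{D^b_G}(\cL,\cL[k]).
\]
The algebra $\cA^0$ is spanned by the projections onto the $\IC_Y$.

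\begin{theorem}\label{thm:geom}\hfill
\begin{enumerate}
\item[(a)] \textup{(\cite{VV})} $R(\nu)$ is graded Morita equivalent to $\ko\otimes\cA$. The self-dual simple modules $L(Y)$ correspond to the one-dimensional modules in degree $0$.
\item[(b)] \textup{(\cite{Kato})} We have $L(\M(\beta))=S_Q(\beta)$. If $\alpha\prec_Q\beta$ and $x\in O_{\M(\alpha)\oplus\M(\beta)}$, then $S_Q(\beta)\circ S_Q(\alpha)$ corresponds to $\ko\otimes H^\bullet(\cL)_x$ up to a shift.
\item[(c)] \textup{(\cite[\S10]{Lus90}, \cite[\S2]{JMW})} The sheaf $\mathcal H^k(\IC_Y)$ vanishes if $k+\dim O_Y$ is odd. Consequently, restriction to a $G$-stable open subset is surjective on the spaces $\Hom_{D^b_G}(\IC_Y,\IC_{Y'}[k])$.
\end{enumerate}
\end{theorem}

Kato states (b) in the dual form, which identifies proper standard modules with costalks.

\subsection{The duality functors}
Let $U_q'(\g)$ be a quantum affine algebra of any type. For fundamental modules $V,W$, let $d_{V,W}(z)$ be the denominator of the normalized $R$-matrix. Let $\de(V,W)$ be the order of the zero of $d_{V,W}(z)d_{W,V}(z)$ at $z=1$. At most one of the two factors vanishes there.

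Each Q-datum $\mathcal Q$ for $\g$ (\cite{FO,KKOP24}) determines a quiver Hecke algebra $R$ of type $ADE$, a class of adapted reduced expressions, a category $\mathscr C_{\mathcal Q}$ closed under subquotients, and a monoidal functor $\cF_{\mathcal Q}$. Unless $\g$ has type $B_n^{(1)}$, $C_n^{(1)}$, $F_4^{(1)}$ or $G_2^{(1)}$, a Q-datum is a Dynkin quiver with a height function.

\begin{theorem}\label{thm:SW}\hfill
\begin{enumerate}
\item[(a)] \textup{(\cite{KKKO15,KKOP20})} If $\de(V,W)=0$, then $V\otimes W$ is simple. If $\de(V,W)=1$, it has length $2$ and a simple head.
\item[(b)] \textup{(\cite{Naoi})} $\cF_{\mathcal Q}$ is an equivalence from the category of finite-dimensional ungraded $R$-modules, with nilpotent action of the polynomial generators, to $\mathscr C_{\mathcal Q}$.
\item[(c)] \textup{(\cite{KKOP24})} If $\de(V,W)\ge2$, then after a common shift of spectral parameters, $V\simeq\cF_{\mathcal Q}(S)$ and $W\simeq\cF_{\mathcal Q}(S')$ for some $\mathcal Q$. Here $S,S'$ are cuspidal modules for a reduced expression adapted to $\mathcal Q$, and $\de(S,S')=\de(V,W)$.
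\item[(d)] \textup{(\cite{AK,OhB,OS}; see the tables in \cite[Appendix A]{KKOP22})} In types $B_n^{(1)}$, $C_n^{(1)}$, $F_4^{(1)}$ and $G_2^{(1)}$, we have $\de(V,W)\le2$.
\end{enumerate}
\end{theorem}

Part (c) is read off from \cite{KKOP24} as follows. After a shift, $V$ and $W$ belong to the sequence $(V_k)_{k\in\Z}$ of affine cuspidal modules of a Q-datum. One has $\de(V_k,V_l)=1$ for $|k-l|=\sN$, and $\de(V_k,V_l)=0$ for $|k-l|>\sN$. Any $\sN$ consecutive terms are the images of the cuspidal modules of a reflected Q-datum, and the duality functors preserve $\de$.

\section{Loewy series of products of two cuspidal modules}\label{sec:loewy}

In this section, we prove the following theorem.

\begin{theorem}\label{thm:main}
Let $Q$ be a Dynkin quiver of type $ADE$, and let $\alpha\prec_Q\beta$ with $d=\de_Q(\alpha,\beta)\ge1$. Put $P=S_Q(\beta)\circ S_Q(\alpha)$ and $r=\dim\mathbb E_{\alpha+\beta}$, and take $x\in O_{\M(\alpha)\oplus\M(\beta)}$.
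\begin{enumerate}
\item[(a)] $P$ is rigid of Loewy length $d+1$.
\item[(b)] $[\rad^jP/\rad^{j+1}P:L(Y)]=\dim H^{j-r}(\IC_Y)_x$ for all $j$ and $Y$.
\end{enumerate}
The module $S_Q(\alpha)\circ S_Q(\beta)$ is rigid, with the same layers in the opposite order.
\end{theorem}

Put $M=\M(\alpha)$, $N=\M(\beta)$ and $Y_0=M\oplus N$. We realize $E=\Ext^1(M,N)$ as a complement to the coboundaries in the space of off-diagonal blocks. Then $x+\xi$ represents $Y_\xi$. Let $\cU=G\cdot(x+E)$.

We use mixed Hodge modules \cite{Sai}, and call such a module \emph{equivariant} if its underlying perverse sheaf is $G$-equivariant. This property passes to subquotients. The weight of $\IC_Y$ is $\dim O_Y$. The next lemma is standard (cf.\ \cite[\S10]{Lus90}).

\begin{lemma}\label{lem:slice}\hfill
\begin{enumerate}
\item[(a)] The map $\mu\colon G\times E\to\mathbb E_{\alpha+\beta}$, $(g,\xi)\mapsto g(x+\xi)$, is smooth. Its image $\cU$ is the union of the orbits whose closure contains $x$.
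\item[(b)] If an equivariant mixed Hodge module $\cC$ on $\cU$ has weights $\le w$ \textup(resp.\ $\ge w$\textup), then $H^k(\cC)_x$ has weights $\le w+k$ \textup(resp.\ $\ge w+k$\textup).
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Ext^1(Y_0,Y_0)=E$, the map $\mu$ is smooth at $(1,0)$. The one-parameter subgroup of $G$ which scales $N$ contracts $x+E$ to $x$. This gives (a).

For (b), the weight filtration reduces us to the case where $\cC$ is pure of weight $w$. By transversality, its restriction to $x+E$ is a pure complex of weight $w$. By the contraction, $\cC_x\simeq R\Gamma(x+E,\cC)$. The left side has weights $\le w$ and the right side has weights $\ge w$.
\end{proof}

Define the graded $\cA$-module
\[
K=\bigoplus_{j}K^j,\qquad K^j=\bigoplus_YK^j_Y,\qquad K^j_Y=H^{j-r}(\IC_Y)_x .
\]
It corresponds to $P$, and only middle terms $Y$ contribute. By Theorem \ref{thm:geom}(c), we may work on $\cU$ when constructing elements of $\cA$.

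If $Y$ is generic, then $\IC_Y=\Q[r]$ contributes only to $K^0$. The sheaf $\IC_{Y_0}$ contributes only to $K^d$. If $Y\not\simeq Y_0$ and $O_Y$ has codimension $e$, the support condition and parity give
\begin{equation}\label{eq:range}
K^j_Y\ne0\ \Longrightarrow\ e\le j\le d-1\quad\text{and}\quad j\equiv e\pmod 2 .
\end{equation}
In particular $K^0$ and $K^d$ are one-dimensional. By Theorem \ref{thm:KKKO} they are the head and the socle, so
\begin{equation}\label{eq:gen}
K=\cA K^0\qquad\text{and}\qquad\de(S_Q(\alpha),S_Q(\beta))=d .
\end{equation}
The second equality is known from \cite{Fuj,KO}.

Our task is to show that consecutive degrees of $K$ are linked by $\cA^1$. A short exact sequence of equivariant perverse sheaves on $\cU$ with semisimple end terms has an extension class whose components come from $\cA^1$. These components act on stalks by the connecting homomorphism.

\begin{proposition}\label{prop:soc}
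If $j<d$ and $0\ne c\in K^j$, then $\cA^1c\ne0$.
\end{proposition}

\begin{proof}
We may assume that $c\in K^j_Y$. Then $Y\not\simeq Y_0$. Put $w=\dim O_Y$ and $k=j-r$.

Take the flag of Theorem \ref{thm:middle}(a), and put $Z^m=G\cdot(x+E^m)$. As $E^m$ is saturated, $\mu^{-1}(Z^m)=G\times E^m$, so $Z^m$ is closed in $\cU$. Let $m\ge1$ be minimal with $O_Y\subset Z^m$, and consider the inclusion
\[
\iota\colon(\overline{O_Y}\cap\cU)\setminus Z^{m-1}\longrightarrow\cU .
\]
The preimage of its source under $\mu$ is closed in the affine variety $G\times(E^m\setminus E^{m-1})$. By descent, $\iota$ is an affine morphism. So $\iota_!\iota^*\IC_Y$ is perverse, and there is an exact sequence
\[
0\to\cC\to\iota_!\iota^*\IC_Y\to\IC_Y\to0
\]
in which $\cC$ has weights $\le w-1$.

The middle term has zero stalk at $x$, because $x\in Z^{m-1}$. Hence $H^k(\IC_Y)_x\simeq H^{k+1}(\cC)_x$. By Lemma \ref{lem:slice}(b), this space is pure of weight $w+k$, whereas $H^{k+1}(W_{w-2}\cC)_x$ has weights $\le w+k-1$. Therefore
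\[
H^k(\IC_Y)_x\longrightarrow H^{k+1}(\cC/W_{w-2}\cC)_x
\]
is injective. This map is the connecting homomorphism of an extension of $\IC_Y$ by $\cC/W_{w-2}\cC$. The latter is pure, hence semisimple, and the assertion follows.
\end{proof}

\begin{proposition}\label{prop:unit}
Let $Y$ be a middle term whose orbit has codimension $e\ge1$. Then $K^e_Y\subset\cA^1K^{e-1}$.
\end{proposition}

\begin{proof}
Put $w=r-e$. The space $\Hom_{D^b_G}(\Q[r],\IC_Y[e])\simeq H^0_G(O_Y)$ is a line, spanned by some $u$. By \eqref{eq:gen}, $K^e_Y=uK^0$. So it suffices to write a non-zero multiple of $u$ as a composite of morphisms between shifted intersection complexes, the last of which has degree one. By Theorem \ref{thm:geom}(c), we may do this on the open set $\cU_Y$ of orbits whose closure contains $O_Y$.

\textbf{(Case 1: $O_Y$ has codimension one in some $\overline{O_{Y'}}$.)} Then $Z=\overline{O_{Y'}}\cap\cU_Y$ consists of two orbits. It is unibranch by Theorem \ref{thm:deg}(c), so its intersection complex is $\Q_Z[w+1]$. The restriction morphisms
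\[
\Q[r]\longrightarrow\Q_Z[r]=\IC_{Y'}[e-1]\longrightarrow\Q_{O_Y}[r]=\IC_Y[e]
\]
give the required factorization.

By Theorem \ref{thm:deg}(b), Case 1 covers every independent $Y$, including $Y_0$. Any other $Y$ is a degeneration of $Y^\natural$ with $e\le5$, by Theorem \ref{thm:middle}(b). As $O_{Y^\natural}$ has codimension $4$, only one case remains.

\textbf{(Case 2: $Y\simeq Y^\natural$.)} The transversal slice to $O_Y$ is
\[
\Ext^1(Y,Y)=\Hom(\C,\C^2)\oplus\Hom(\C^2,\C).
\]
There is a fully faithful exact functor from the representations of $\bullet\to\bullet\to\bullet$ which sends the simple objects to $U_1,U,U_2$. The point $(f,g)$ of the slice is the image of $\C\xrightarrow{f}\C^2\xrightarrow{g}\C$. Hence $\cU_Y$ consists of five orbits. Their closures meet the slice in the origin, the planes $f=0$ and $g=0$, the quadric cone $gf=0$, and the whole slice.

Let $Z$ be the orbit closure corresponding to the cone. Let $\pi\colon\widetilde Z\to Z$ be its blow-up along the orbit closure corresponding to $f=0$. This is an equivariant small resolution, and it is a $\mathbb P^1$-bundle over $O_Y$. So $\IC_Z=\pi_*\Q[w+3]$. The equivariant Chern class of a relatively ample line bundle gives a morphism $\Q[r]\to\IC_Z[3]$. Restriction to $\pi^{-1}(O_Y)$, followed by integration along the fibres, gives a morphism $\IC_Z\to\IC_Y[1]$. The composite is non-zero, because the line bundle has non-zero degree on the fibres.
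\end{proof}

\begin{proposition}\label{prop:high}
Let $Y$ be a middle term whose orbit has codimension $e\ge1$, and let $s>0$. Then $K^{e+s}_Y\subset\cA^1K^{e+s-1}$.
\end{proposition}

\begin{proof}
Put $w=r-e$, and assume that $K_Y^{e+s}=H^{s-w}(\IC_Y)_x$ is non-zero. By \eqref{eq:range} and $d\le6$, either $s=2$ and $e\le3$, or $s=4$ and $e=1$. In both cases $Y$ is independent by Theorem \ref{thm:middle}. Let $\iota\colon O_Y\to\cU$ be the inclusion, and put
\[
\cJ=R\iota_*\Q[w],\qquad\nabla={}^pH^0(\cJ),\qquad\cJ'={}^p\tau_{\ge1}\cJ .
\]

\textbf{(Step 1.)} We show that $H^{s-w}(\IC_Y)_x\to H^{s-w}(\cJ)_x$ is zero. By \eqref{eq:gen}, every class in the source is the stalk of an element $b\in H^{s-w}_G(\cU,\IC_Y)$. Its image $\bar b$ lies in $H_G^{s-w}(\cU,\cJ)=H^s_G(O_Y)$.

The summands $Y^{(1)},\dots,Y^{(l)}$ of $Y$ are pairwise non-isomorphic, so $H^\bullet_G(O_Y)=\Q[t_1,\dots,t_l]$ with $\deg t_k=2$. The determinant character of $G$ at a vertex $i$ gives the class $\sum_k(\dim Y^{(k)}_i)\,t_k$. By independence, these classes span $H^2_G(O_Y)$. Thus $\bar b$ comes from $H^s_G(\mathrm{pt})$. Since $s>0$, it vanishes when equivariance is forgotten, and so its stalk is zero.

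\textbf{(Step 2.)} We show that $H^{s-w}(\nabla)_x\to H^{s-w}(\cJ)_x$ is injective. For this we need $H^{s-w-1}(\cJ')_x=0$. A complex in ${}^pD^{\ge1}$ supported in dimension $\le w-t$ has no cohomology in degrees $\le t-w$. So it is enough that the support of $\cJ'$ has codimension at least $s-1$ in $\overline{O_Y}$. For $s=2$ this is clear.

Let $s=4$ and $e=1$. We must show that $\cJ$ is perverse along the orbits of codimension $t\in\{1,2\}$ in $\overline{O_Y}\cap\cU$. Let $O_{Y'}$ be such an orbit, and let $\Lambda$ be the link of a transversal slice to it in $\overline{O_Y}$. The stalk of $\cJ[-w]$ at a point of $O_{Y'}$ is the cohomology of $\Lambda\cap O_Y$, a manifold of real dimension $2t-1$. We need this cohomology to vanish above degree $t$, which is automatic for $t=1$.

For $t=2$, the manifold is connected by Theorem \ref{thm:deg}(c). The orbit $O_{Y'}$ has codimension $3$ in $\cU$, so $Y'$ is independent. By Theorem \ref{thm:deg}(b), some orbit lies strictly between $O_{Y'}$ and $O_Y$. Hence $\Lambda\cap O_Y$ is a proper dense subset of $\Lambda$. It is therefore a connected non-compact $3$-manifold, and its third cohomology vanishes.

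\textbf{(Step 3.)} Consider the exact sequence
\[
0\to\IC_Y\to\nabla\to\cC\to0,
\]
in which $\cC$ has weights $\ge w+1$. By Steps 1 and 2, the connecting homomorphism $H^{s-w-1}(\cC)_x\to H^{s-w}(\IC_Y)_x$ is surjective. By Lemma \ref{lem:slice}(b), its target is pure of weight $s$, whereas $H^{s-w-1}(\cC/W_{w+1}\cC)_x$ has weights $\ge s+1$. Hence
\[
H^{s-w-1}(W_{w+1}\cC)_x\longrightarrow H^{s-w}(\IC_Y)_x
\]
is already surjective. Since $W_{w+1}\cC$ is pure, hence semisimple, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The radical of a finite-dimensional graded $\cA$-module is its image under $\cA^{>0}$, and its socle is the subspace killed by $\cA^{>0}$. This remains true when the grading is forgotten or the scalars are extended.

Propositions \ref{prop:unit} and \ref{prop:high} give $K^j=\cA^1K^{j-1}$ for $j\ge1$. Hence $\rad^jK=K^{\ge j}$. Proposition \ref{prop:soc} gives $\soc^jK=K^{\ge d+1-j}$ by induction on $j$. Since $K^d\ne0$, this proves (a) and (b). The last assertion follows from the duality in Theorem \ref{thm:KKKO}.
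\end{proof}

\begin{example}
Suppose that the closures of all sets $\{\xi\mid Y_\xi\simeq Y\}$ are linear subspaces of $E$. Then the $j$th layer has one simple summand for each such subspace of codimension $j$.
\begin{enumerate}
\item[(a)] In type $D_n$ we have $d\le2$. For $d=2$, $X$ is a plane with three distinct lines, so the layers have lengths $1,3,1$. Thus the composition length in type $D_n$ is always $1$, $2$ or $5$.
\item[(b)] In type $E_6$ with $d=3$, $X$ consists of two flags $p_1\in l_1$ and $p_2\in l_2$ in $\mathbb P^2$, together with a point $p_3$ or a line $l_3$. The first case is the one where $\alpha+\beta$ is a root. The strata are those of the arrangement $l_1,l_2,p_1p_2,p_1p_3,p_2p_3$, and the layers have lengths $1,5,6,1$. In the second case the arrangement is $l_1,l_2,l_3,p_1p_2$, and the lengths are $1,4,6,1$.
\end{enumerate}
\end{example}

\begin{remark}\label{rem:sharp}
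The theorem does not extend to three factors. In type $A_2$, the space $\mathbb E_{2\alpha_1+\alpha_2}=\C^2$ has two orbits. So $S_Q(\alpha_1)^{\circ2}\circ S_Q(\alpha_2)$ has length $2$, although $S_Q(\alpha_1)^{\circ2}$ is real simple and $\de(S_Q(\alpha_1)^{\circ2},S_Q(\alpha_2))=2$.
\end{remark}

\section{Dorey's rule and the number of pairs}\label{sec:count}

In this section, we show that the Loewy lengths which occur in Dorey's rule for $\gamma$ depend only on the coefficients of $\gamma$. A \emph{pair of $\gamma$} is a set $\{\alpha,\beta\}\subset\Phi^+$ with $\alpha+\beta=\gamma$. For such a pair $\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle=-1$, and hence
\begin{equation}\label{eq:d}
\de_Q(\alpha,\beta)=1+\max\{\langle\alpha,\beta\rangle,\langle\beta,\alpha\rangle\}\ge1 .
\end{equation}
The generic representation of dimension vector $\gamma$ is $\M(\gamma)$. So the top layer in Theorem \ref{thm:main} is $S_Q(\gamma)$, which is Dorey's rule.

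\begin{theorem}\label{thm:count}
Let $\gamma=\sum_in_i\alpha_i\in\Phi^+$ and $k\ge1$. For any orientation $Q$, the number of pairs $\{\alpha,\beta\}$ of $\gamma$ for which $S_Q(\beta)\circ S_Q(\alpha)$ has Loewy length $k+1$ is $\#\{i\mid n_i\ge k\}-\delta_{k,1}$.
\end{theorem}

For $k=1$, this is Schofield's count of the orthogonal exceptional pairs from which $\M(\gamma)$ is built (see \cite{Rin}).

\begin{proof}
By Theorem \ref{thm:main}, we have to prove that
\begin{equation}\label{eq:count}
\sum_{\{\alpha,\beta\}}t^{\de_Q(\alpha,\beta)}=\sum_i\sum_{k=1}^{n_i}t^k-t .
\end{equation}
Both sides vanish if $\gamma$ is simple. Otherwise let $i$ be a sink of $Q$. The reflection $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$, and carries the Euler form of $Q$ to that of $s_iQ$. So it matches the pairs of $\gamma$ not containing $\alpha_i$ with the pairs of $s_i\gamma$ not containing $\alpha_i$, and it preserves $\de$. We now pass from $(Q,\gamma)$ to $(s_iQ,s_i\gamma)$.
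\begin{itemize}
\item If $(\gamma,\alpha_i)=0$, there are no other pairs, and neither side of \eqref{eq:count} changes.
\item If $(\gamma,\alpha_i)=1$, we lose the pair $\{\alpha_i,\gamma-\alpha_i\}$. As $i$ is a sink, $\langle\alpha_i,\gamma-\alpha_i\rangle=n_i-1$. By \eqref{eq:d}, both sides lose $t^{n_i}$.
\item If $(\gamma,\alpha_i)=-1$, we gain the pair $\{\gamma,\alpha_i\}$. As $i$ is a source of $s_iQ$, we have $\langle\gamma,\alpha_i\rangle_{s_iQ}=n_i$. Both sides gain $t^{n_i+1}$.
\end{itemize}
A suitable sequence of reflections at sinks takes $\gamma$ to a simple root. Hence \eqref{eq:count} holds.
\end{proof}

\begin{example}
The highest root of $E_8$ has $28$ pairs. The Loewy lengths $2,3,4,5,6,7$ occur $7,8,6,4,2,1$ times, respectively.
\end{example}

\section{Non-adapted expressions and quantum affine algebras of arbitrary type}\label{sec:all}

In this section, we treat double poles for an arbitrary reduced expression $\widetilde w_0=s_{i_1}\cdots s_{i_\sN}$ of type $ADE$, and then prove the Main Theorem. Write $S_k=S_{\widetilde w_0}(\beta_k)$. The computation at $q=1$ below is a form of the formula of Elek and Lu \cite{EL} for Poisson brackets in Bott--Samelson coordinates.

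\begin{proposition}\label{prop:two}
Let $k<l$. If $S_k\circ S_l$ has composition length $2$, then $\de(S_k,S_l)=1$.
\end{proposition}

\begin{proof}
Identify the Grothendieck ring with the dual integral form of $U_q^+$. Then $[S_k]=\mathbf e_k^*=(1-q^2)\mathbf e_k$, where $\mathbf e_k=T_{i_1}\cdots T_{i_{k-1}}(e_{i_k})$ is Lusztig's root vector. Put $d=\de(S_k,S_l)\ge1$.

By Theorem \ref{thm:KKKO}, up to powers of $q$ we have $\mathbf e_k^*\mathbf e_l^*=[H]+q^d[H']$ and $\mathbf e_l^*\mathbf e_k^*=[H']+q^d[H]$. Hence, for some integers $t,u$,
\begin{equation}\label{eq:comm}
D:=\mathbf e_l^*\mathbf e_k^*-q^t\,\mathbf e_k^*\mathbf e_l^*=q^u(1-q^{2d})[H'].
\end{equation}
By unitriangularity, the monomial $\mathbf e_k^*\mathbf e_l^*$ does not occur in $[H']$. The Levendorskii--Soibelman formula then shows that $D$ is a combination of dual PBW monomials in $\mathbf e^*_{k+1},\dots,\mathbf e^*_{l-1}$.

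Put $i=i_k$ and $T=T_{i_1}\cdots T_{i_k}$. The automorphism $T^{-1}$ sends $\mathbf e_{k+1},\dots,\mathbf e_\sN$ to the first root vectors of the expression $s_{i_{k+1}}\cdots s_{i_\sN}s_{i_1^*}\cdots s_{i_k^*}$, whose last root is $\alpha_i$. Let $\mathbf e^{(\mathbf a)}$ be the divided power PBW monomials of this new expression, and $\mathbf e^*_{\mathbf a}$ the dual basis. Put $y=T^{-1}(\mathbf e_l^*)$.

Up to a sign and a power of $q$, we have $T^{-1}(\mathbf e_k)=f_iK_i^{\pm1}$. We expand $T^{-1}(D)$ by the formula for $yf_i-f_iy$ in \cite[Proposition 3.1.6]{Lus93}. Since $T^{-1}(D)\in U_q^+$, the triangular decomposition leaves only one term. Up to a sign and a power of $q$, it is $(1-q^2)\partial y$, where $\partial$ is adjoint to left or right multiplication by $e_i$. The adjoint of right multiplication kills $y$, because $e_i$ is the last root vector. As $D\ne0$, we obtain
\begin{equation}\label{eq:adj}
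T^{-1}(D)=\pm q^{u'}(1-q^2)\sum_{\mathbf a}\bigl(e_i\,\mathbf e^{(\mathbf a)},\,y\bigr)\,\mathbf e^*_{\mathbf a}.
\end{equation}

The pairing in \eqref{eq:adj} is the coefficient of a single root vector in the PBW expansion of $e_i\,\mathbf e^{(\mathbf a)}$. At $q=1$, for roots $\eta>\zeta$ and $a\ge1$, we have
\[
e_\eta e_\zeta^{(a)}=e_\zeta^{(a)}e_\eta\pm e_\zeta^{(a-1)}e_{\eta+\zeta}.
\]
The last term is absent if $\eta+\zeta$ is not a root; otherwise $\eta+\zeta>\zeta$. Use this rule to move $e_i$ to the right until the monomial is ordered. Each resulting term is determined by the set $J$ of roots absorbed on the way, and each root is absorbed at most once. The term is a single root vector only if $\mathbf a$ is the indicator function of $J$, and its coefficient is then $\pm1$. So every pairing in \eqref{eq:adj} specializes to $0$ or $\pm1$.

Now divide \eqref{eq:comm} by $1-q^2$ and put $q=1$. All dual PBW coefficients of $d\,[H']$ lie in $\{0,\pm1\}$. Those of $[H']$ are integers, not all zero. Hence $d=1$.
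\end{proof}

\begin{corollary}\label{cor:two}
If $\de(S_k,S_l)=2$, then $S_k\circ S_l$ is rigid of Loewy length $3$.
\end{corollary}

\begin{proof}
Let $K$ be the corresponding graded module over $\ko\otimes\cA$, for any orientation of the diagram. Its lowest degree part is a semisimple quotient, and its highest degree part is a semisimple submodule. By Theorem \ref{thm:KKKO}, after a shift $K=K^0\oplus K^1\oplus K^2$, where $K^0$ is the simple head and $K^2$ is the simple socle. Proposition \ref{prop:two} and duality give $K^1\ne0$.

Since the head is simple, $K^1=\cA^1K^0$. Since the socle is simple, no non-zero element of $K^1$ is killed by $\cA^1$. So the radical series and the socle series both agree with the filtration by degree.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $V,W$ be fundamental modules over a quantum affine algebra $U_q'(\g)$ of arbitrary type. Then $V\otimes W$ is rigid of Loewy length $\de(V,W)+1$.
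\end{theorem}

\begin{proof}
If $\de(V,W)\le1$, this is Theorem \ref{thm:SW}(a). Otherwise take $\mathcal Q,S,S'$ as in Theorem \ref{thm:SW}(c). By Theorem \ref{thm:SW}(b), the modules $V\otimes W$ and $S\circ S'$ have isomorphic submodule lattices. If $\mathcal Q$ is a Dynkin quiver, the assertion follows from Theorem \ref{thm:main} and \eqref{eq:gen}. In the remaining types $\de(S,S')=2$ by Theorem \ref{thm:SW}(d), and Corollary \ref{cor:two} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} T. Akasaka and M. Kashiwara, \emph{Finite-dimensional representations of quantum affine algebras}, Publ. RIMS \textbf{33} (1997).

\bibitem{BB} A. Beilinson and J. Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. \textbf{16} (1993).

\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996).

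\bibitem{Bo94} K. Bongartz, \emph{Minimal singularities for representations of Dynkin quivers}, Comment. Math. Helv. \textbf{69} (1994).

\bibitem{Bo96} K. Bongartz, \emph{On degenerations and extensions of finite dimensional modules}, Adv. Math. \textbf{121} (1996).

\bibitem{BFW} K. Bongartz, G. Frank and I. Wolters, \emph{On minimal disjoint degenerations of modules over tame path algebras}, arXiv:0904.4604.

\bibitem{BKM} J. Brundan, A. Kleshchev and P. J. McNamara, \emph{Homological properties of finite-type Khovanov--Lauda--Rouquier algebras}, Duke Math. J. \textbf{163} (2014).

\bibitem{EL} B. Elek and J.-H. Lu, \emph{Bott--Samelson varieties and Poisson Ore extensions}, Int. Math. Res. Not. (2021).

\bibitem{Fuj} R. Fujita, \emph{Graded quiver varieties and singularities of normalized R-matrices for fundamental modules}, arXiv:1911.12693.

\bibitem{FH} R. Fujita and D. Hernandez, \emph{Monoidal Jantzen filtrations}, arXiv:2402.13544.

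\bibitem{FO} R. Fujita and S.-j. Oh, \emph{Q-data and representation theory of untwisted quantum affine algebras}, arXiv:2007.03159.

\bibitem{Hap} D. Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, Cambridge Univ. Press, 1988.

\bibitem{HL} D. Hernandez and B. Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015).

\bibitem{JMW} D. Juteau, C. Mautner and G. Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem{KKK} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras II}, Duke Math. J. \textbf{164} (2015).

\bibitem{KKKO15} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015).

\bibitem{KKKO18} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

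\bibitem{KKOP20} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020).

\bibitem{KKOP22} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Simply laced root systems arising from quantum affine algebras}, Compos. Math. \textbf{158} (2022).

\bibitem{KKOP24} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{PBW theory for quantum affine algebras}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem{KO} M. Kashiwara and S.-j. Oh, \emph{$t$-quantized Cartan matrix and R-matrices for cuspidal modules over quiver Hecke algebras}, arXiv:2302.08700.

\bibitem{Kato} S. Kato, \emph{Poincar\'e--Birkhoff--Witt bases and Khovanov--Lauda--Rouquier algebras}, Duke Math. J. \textbf{163} (2014); corrected version, arXiv:1203.5254.

\bibitem{KN} R. Kodera and K. Naoi, \emph{Loewy series of Weyl modules and the Poincar\'e polynomials of quiver varieties}, arXiv:1103.4207.

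\bibitem{Lus90} G. Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem{Lus93} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{MWZ} P. Magyar, J. Weyman and A. Zelevinsky, \emph{Multiple flag varieties of finite type}, Adv. Math. \textbf{141} (1999).

\bibitem{Mc} P. J. McNamara, \emph{Finite dimensional representations of Khovanov--Lauda--Rouquier algebras I: finite type}, J. Reine Angew. Math. \textbf{707} (2015).

\bibitem{Naoi} K. Naoi, \emph{Equivalence between module categories over quiver Hecke algebras and Hernandez--Leclerc's categories in general types}, arXiv:2101.03573.

\bibitem{OhA} S.-j. Oh, \emph{Auslander--Reiten quiver of type A and generalized quantum affine Schur--Weyl duality}, arXiv:1405.3336.

\bibitem{OhD} S.-j. Oh, \emph{Auslander--Reiten quiver of type D and generalized quantum affine Schur--Weyl duality}, arXiv:1406.4555.

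\bibitem{OhE} S.-j. Oh, \emph{Auslander--Reiten quiver and representation theories related to KLR-type Schur--Weyl duality}, arXiv:1509.04949.

\bibitem{OhB} S.-j. Oh, \emph{The denominators of normalized R-matrices of types $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$, $B_n^{(1)}$ and $D_{n+1}^{(2)}$}, arXiv:1404.6715.

\bibitem{OS} S.-j. Oh and T. Scrimshaw, \emph{Categorical relations between Langlands dual quantum affine algebras: exceptional cases}, Comm. Math. Phys. \textbf{368} (2019).

\bibitem{Rie} C. Riedtmann, \emph{Degenerations for representations of quivers with relations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem{Rin} C. M. Ringel, \emph{Exceptional objects in hereditary categories}, An. \c Stiin\c t. Univ. Ovidius Constan\c ta Ser. Mat. \textbf{4} (1996).

\bibitem{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990).

\bibitem{VV} M. Varagnolo and E. Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. \textbf{659} (2011).

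\bibitem{Zw} G. Zwara, \emph{Unibranch orbit closures in module varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\end{thebibliography}

\end{document}
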